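# A short proof of the rigidity of Lyapunov exponents for polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Xie and Zhang proved that two polynomials over $\overline{\mathbb Q}$ of the same degree, with disconnected Julia sets, have the same Lyapunov exponent if and only if they are intertwined up to complex conjugation. Their proof rests on Xie's algebraicity criterion and on the Medvedev–Scanlon classification of invariant subvarieties. We give a short, self-contained proof that uses neither. A dimension count and Liouville's inequality give one algebraic relation between the two sets of critical orbits. Specializing all but two variables at periodic points turns this relation into a periodic curve.

## 1. Introduction

Let $f\in\mathbb C[z]$ have degree $d\ge2$. We write $f^n$ for its $n$-th iterate and $\bar f$ for the polynomial with complex conjugate coefficients. Its Lyapunov exponent is $L_f=\int\log|f'|\,d\mu_f$, where $\mu_f$ is the measure of maximal entropy. One has $L_f\geq\log d$, with strict inequality exactly when the Julia set is disconnected. We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$.

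Polynomials $f$ and $g$ are *intertwined* if the map $(f,g):(x,y)\mapsto(f(x),g(y))$ has an invariant algebraic curve in $\mathbb C^2$, possibly reducible, whose components project onto both axes. This is the definition in [JXZ], with surjectivity understood componentwise as in [Z].

**Theorem** (Ji–Xie–Zhang [JXZ, Theorem 1.2]). *Let $f,g\in\overline{\mathbb Q}[z]$ have degree $d\ge2$, and assume $L_f>\log d$. Then $L_f=L_g$ if and only if $f$ is intertwined with $g$ or with $\bar g$.*

### Previous work

The only earlier proof I know is the one in [JXZ]. It rewrites $L_f=L_g$ as a multiplicative relation among values of Böttcher coordinates. It then applies Xie's description of all such relations [X, Theorem 1.13], which extends a theorem of Nguyen [N]. Xie's theorem has two substantial ingredients:

1. An algebraicity criterion for analytic subspaces along a subscheme [X, §2]. Its proof uses formal completions, Fujita vanishing and Riemann–Roch.
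2. The classification of invariant subvarieties of products of non-exceptional polynomials, due to Medvedev and Scanlon [MS]. A geometric proof is given in [X, Proposition 1.9].

Nguyen's argument uses an elementary auxiliary polynomial in place of the first ingredient, but it needs the second. As reported in [X], Bell and Nguyen obtained Xie's theorem independently by refining that argument.

### What is new

The contribution of this note is a proof of the full Theorem without either ingredient. Its only inputs are basic algebraic geometry and the textbook facts in §2.

The classification serves to find preperiodic curves *through given points*. For the Theorem, any periodic curve joining an $f$-coordinate to a $g$-coordinate is enough. We therefore keep the two sides of the multiplicative relation apart. They generate two finite-dimensional algebras that share a nilpotent element, and a short dimension count forces an algebraic relation involving *both* sides. A slice of this relation contains the required curve. The argument needs no induction on the number of factors and no separate treatment of power maps or Chebyshev polynomials.

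Several ideas are borrowed.

- Playing an auxiliary polynomial against Liouville's inequality is Mahler's method [Ma], used in this setting in [N] and [X].
- Specializing at periodic points is a standard device. Step 3 below is an elementary instance of the principle that independence of dynamical systems passes to products ([X, Corollary 1.6]; compare [MS, Proposition 2.18]).
- The Lemma in §4 is known ([MS, Proposition 2.34], [FG, Theorem 3.39 and Lemma 3.48]). We prove it for completeness.
- The reduction to Böttcher coordinates in §5 is that of [JXZ].

## 2. Standard facts

Here $f$ is a polynomial of degree $d\ge 2$, and $K\subset\mathbb C$ is a number field.

**(A) Green function** ([Mi, §§9, 14], [P]). The function $G_f=\lim_n d^{-n}\log^+|f^n|$ satisfies $G_f\circ f=d\cdot G_f$. It is positive exactly at the points whose orbits escape to $\infty$. Counting critical points with multiplicity, Przytycki's formula reads
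$$
L_f=\log d+\sum_{f'(c)=0}G_f(c). \tag{1}
$$
The number $L_f$ is invariant under affine conjugacy, $L_{\bar f}=L_f$, and $L_{f^m}=mL_f$. We also use that $f$ has infinitely many periodic points.

**(B) Böttcher coordinate** ([Mi, §9], [FG, Chapter 2]). If $f\in K[z]$ is monic, there is a unique series $\phi_f\in z+K[[1/z]]$ with $\phi_f(f(z))=\phi_f(z)^d$. It converges on a region $U_f=\{|z|>r_f\}$ with $f(U_f)\subset U_f$, and there $\log|\phi_f|=G_f>0$. By uniqueness, $\phi_{f^m}=\phi_f$ and $\phi_{\bar f}(\bar z)=\overline{\phi_f(z)}$. The same region serves for $f$, $f^m$ and $\bar f$.

**(C) Heights** ([W, Chapter 3]). Let $h$ be the absolute logarithmic Weil height. For $\gamma\in K^\times$ we have $h(1/\gamma)=h(\gamma)$ and Liouville's inequality
$$\log|\gamma|\ge-[K:\mathbb Q]\,h(\gamma).$$
If a polynomial $P$ over $K$ has degree at most $D$ in each variable, then
$$h(P(\gamma_1,\dots,\gamma_r))\le D\sum_i h(\gamma_i)+O_P(1).$$
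In particular, $h(f^n(a))=O(d^n)$ for $f\in K[z]$ and $a\in K$.

**(D) Hilbert function** ([K, Chapters 5 and 11]). In a $K$-algebra $K[\xi_1,\dots,\xi_r]$ of Krull dimension at most $k$, the monomials of degree less than $N$ span a space of dimension $O(N^k)$. If the algebra is a domain, its Krull dimension equals its transcendence degree, and its quotient by a nonzero ideal has smaller Krull dimension.

Call an irreducible curve $C\subset\mathbb C^2$ a **link** between $f$ and $g$ if it is not a horizontal or vertical line and $(f^m,g^m)(C)=C$ for some $m\ge1$.

**(E)** *Suppose a nonempty curve in $\mathbb C^2$ contains no horizontal or vertical line and is mapped into itself by an iterate of $(f,g)$. Then it contains a link.*

Indeed, that iterate is a finite map, so it sends each irreducible component onto a component. There are finitely many components, so one of them is periodic.

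## 3. Equal products give a link

**Proposition.** *Let $f_1,\dots,f_r\in\overline{\mathbb Q}[z]$ be monic of degree $d\ge2$, let $a_i\in\overline{\mathbb Q}\cap U_{f_i}$, and let $1\le s<r$. Suppose that*
$$
\prod_{i\le s}\phi_{f_i}(a_i)=\prod_{j>s}\phi_{f_j}(a_j). \tag{2}
$$
*Then there is a link between $f_i$ and $f_j$ for some $i\le s<j$.*

*Proof.* Fix a number field $K$ containing the $a_i$ and the coefficients of the $f_i$. Put $a=(a_1,\dots,a_r)$, and let $F=(f_1,\dots,f_r)$ act coordinatewise.

**Step 1. We may assume that the orbit closure is irreducible.**

For $m\ge0$ and $q\ge1$, let $V_{m,q}$ be the Zariski closure of $\{F^{m+qn}(a):n\ge0\}$ in $\mathbb A^r_K$. By Noetherianity, choose a minimal one, $V=V_{m,q}$. Replace $(F,a,d)$ by $(F^q,F^m(a),d^q)$. This preserves (2) and does not change the conclusion. By minimality, all the sets $V_{m,q}$ are now equal to $V$.

Since $V_{1,1}=V$, the set $F(V)$ is dense in $V$. So $F$ permutes the irreducible components of $V$, and some $F^q$ maps each of them into itself. A component containing $a$ then contains $V_{0,q}=V$. Thus $V$ is irreducible.

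Let $x_1,\dots,x_r\in K(V)$ be the coordinate functions, and put
$$u_i=1/x_i\in K(V),\qquad u_i(n)=1/f_i^n(a_i)\in K.$$
Write $u$ and $u(n)$ for the corresponding $r$-tuples. Every tail of the orbit is dense in $V$, so for any polynomial $P$ over $K$,
$$
P(u)=0\iff P(u(n))=0\ \text{ for all large } n. \tag{3}
$$
Choose index sets $I\subset\{1,\dots,s\}$ and $J\subset\{s+1,\dots,r\}$ such that $(u_i)_{i\in I}$ and $(u_j)_{j\in J}$ are transcendence bases over $K$ of $K(u_1,\dots,u_s)$ and $K(u_{s+1},\dots,u_r)$, respectively. Put $k=|I|$ and $l=|J|$. Each sequence $u_i(n)$ takes infinitely many values, so $k,l\ge1$.

**Step 2. The family $(u_i)_{i\in I\cup J}$ is algebraically dependent over $K$.**

By (B), there is $\rho\in(0,1)$ with $u_i(n)=O(\rho^{d^n})$ for all $i$. Write $1/\phi_{f_i}(1/X)=XE_i(X)$, where $E_i\in1+XK[[X]]$ converges near $0$. Raising (2) to the power $-d^n$ gives
$$
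t(n):=\prod_{i\le s}u_i(n)E_i(u_i(n))=\prod_{j>s}u_j(n)E_j(u_j(n)). \tag{4}
$$

For $N\ge1$, let $\Lambda_N$ be the $K$-algebra of bounded complex sequences, modulo the ideal of sequences that are $O(\rho^{Nd^n})$ as $n\to\infty$. Let $A\subset\Lambda_N$ be the $K$-subalgebra generated by the sequences $u_i(n)$ with $i\le s$. Let $B$ be the one generated by the sequences $u_j(n)$ with $j>s$. By (3), $A$ and $B$ are quotients of the domains $K[u_1,\dots,u_s]$ and $K[u_{s+1},\dots,u_r]$, which do not depend on $N$. All monomials of degree at least $N$ vanish in $A$ and in $B$.

In $\Lambda_N$ we may replace each $E_i$ by its Taylor polynomial of degree less than $N$. So the class of $E_i(u_i(n))$ lies in $A$ if $i\le s$, and in $B$ if $i>s$. It is a unit there, being $1$ plus a nilpotent. By (4), the class $t$ of the sequence $t(n)$ therefore satisfies
$$t\in A\cap B,\qquad tA=u_1\cdots u_sA,\qquad t^N=0.$$
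Apply (D) to $K[u_1,\dots,u_s]/(u_1\cdots u_s)$ and to $K[u_{s+1},\dots,u_r]$. This gives
$$\dim_K A/tA=O(N^{k-1}),\qquad \dim_K B=O(N^l).$$
Let $A_0$ be a vector space complement of $tA$ in $A$. Then $A=A_0+tA_0+\dots+t^{N-1}A_0$. **Since $t$ also lies in $B$**, the algebra $AB$ generated by $A$ and $B$ is spanned by products of an element of $A_0$ and an element of $B$. Hence
$$
\dim_K AB\le c_1N^{k+l-1}, \tag{5}
$$
with $c_1$ independent of $N$.

By (C), there is a constant $c_2$ such that $[K:\mathbb Q]\sum_i h(u_i(n))\le c_2d^n$ for all $n$. Choose a positive integer $M$ with $\rho^M<e^{-c_2}$. Then choose an integer $D>c_1M^{k+l-1}$, and take $N=MD$.

The polynomials over $K$ in the variables indexed by $I\cup J$, of degree at most $D$ in each, form a space of dimension $(D+1)^{k+l}>c_1N^{k+l-1}$. By (5), some nonzero $P$ in this space has image zero in $AB$. That is,
$$P(u(n))=O\big(\rho^{MDd^n}\big)\qquad(n\to\infty).$$
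On the other hand, (C) gives a constant $c_3>0$, independent of $n$, such that
$$|P(u(n))|\ge c_3\,e^{-c_2Dd^n}\qquad\text{whenever }P(u(n))\ne0.$$
Since $\rho^M<e^{-c_2}$, we must have $P(u(n))=0$ for all large $n$. By (3), $P(u)=0$.

**Step 3. Slicing at a periodic point.**

By Step 2, the family $(x_i)_{i\in I\cup J}$ is algebraically dependent. Take a minimal dependent subfamily. The families indexed by $I$ and by $J$ are each independent, so it contains some $x_i$ with $i\in I$ and some $x_j$ with $j\in J$. Let $z$ be the tuple of its other members, and let $H$ be the corresponding factor of $F$. (If $z$ is empty, $H$ acts on a one-point space.)

By minimality, the ideal of relations among $(x_i,x_j,z)$ is a prime of height one. It is generated by an irreducible polynomial $Q(X,Y,Z)$ over $K$ that involves both $X$ and $Y$. Since $F(V)\subset V$, the polynomial $Q(f_i(X),f_j(Y),H(Z))$ is also a relation, so it is divisible by $Q$. For a complex tuple $w$, put
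$$C_w=\{(x,y)\in\mathbb C^2:Q(x,y,w)=0\}.$$
Then
$$
(f_i,f_j)(C_w)\subset C_{H(w)}. \tag{6}
$$

We claim that, for $w$ outside a proper Zariski closed set, $C_w$ is a nonempty curve containing no horizontal or vertical line. Clearly $Q(X,Y,w)$ is nonconstant for general $w$. Write $Q=\sum_\nu Q_\nu(X,Z)Y^\nu$. As $Q$ is irreducible and involves $Y$, the $Q_\nu$ have no common factor in $K[X,Z]$. By Gauss's lemma they have none in $K(Z)[X]$. So the ideal they generate in $K[X,Z]$ contains a nonzero polynomial $\Delta(Z)$. If $\Delta(w)\ne0$, the $Q_\nu(X,w)$ have no common root, so $C_w$ contains no vertical line. Horizontal lines are excluded in the same way, which proves the claim.

The periodic points of $H$ form a product of infinite subsets of $\mathbb C$, so they are Zariski dense. Choose a periodic point $w$ to which the claim applies. By (6), an iterate of $(f_i,f_j)$ maps $C_w$ into itself. By (E), $C_w$ contains a link. ∎

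## 4. What a link implies

**Lemma.** *Let $f,g\in\mathbb C[z]$ have degree $d\ge2$, with $L_f>\log d$. If there is a link $C$ between $f$ and $g$, then $L_f=L_g$, and $f$ and $g$ are intertwined.*

*Proof.* Suppose first that $(f,g)(C)=C$. Let $S$ be the compact Riemann surface obtained by normalizing the projective closure of $C$. The coordinates give nonconstant maps $x,y:S\to\mathbb P^1$. The map $(f,g)$ lifts to a map $R:S\to S$ with
$$x\circ R=f\circ x,\qquad y\circ R=g\circ y.$$
In particular $\deg R=d$. By the chain rule, the ramification divisors satisfy
$$
\operatorname{Ram}R+R^*\operatorname{Ram}x=\operatorname{Ram}x+x^*\operatorname{Ram}f. \tag{7}
$$

Set $G_f(\infty)=0$ by convention, and put $G=(G_f\circ x)/\deg x$. Then $G\circ R=d\cdot G$ on $S$. Extend $G$ and $G_f$ additively to divisors. Counting preimages with multiplicity gives $G(R^*E)=G(E)$ for divisors $E$ on $S$, and $G(x^*E)=G_f(E)$ for divisors $E$ on $\mathbb P^1$. Applying $G$ to (7) and using (1), we get
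$$
G(\operatorname{Ram}R)=L_f-\log d. \tag{8}
$$

Let $\Sigma\subset S$ be the nonempty finite set of points where $x$ or $y$ has a pole. Then $R^{-1}(\Sigma)=\Sigma$. So $R$ permutes $\Sigma$ and has local degree $d$ at each of its points. The function $G$ vanishes at periodic points, while the right side of (8) is positive. Hence $R$ also has a critical point outside $\Sigma$. If $\gamma$ is the genus of $S$, the Riemann–Hurwitz formula gives
$$(d-1)(2-2\gamma)=\deg\operatorname{Ram}R>(d-1)|\Sigma|.$$
Thus $\gamma=0$ and $|\Sigma|=1$. Identify $(S,\Sigma)$ with $(\mathbb P^1,\{\infty\})$. Then $R,x,y$ are polynomials, and $C=(x,y)(\mathbb C)$.

Since $f^n\circ x=x\circ R^n$ and $\log^+|x(z)|=(\deg x)\log^+|z|+O(1)$, we have $G=G_R$. So (8) says that $L_R=L_f$. The same computation with $(g,y)$ in place of $(f,x)$ gives $L_R=L_g$.

If $C$ has period $m$, apply the above to $f^m$ and $g^m$. We obtain $mL_f=mL_g$ and a parametrization of $C$ by nonconstant polynomials $(x,y)$. The curve $\bigcup_{0\le\nu<m}(f^\nu,g^\nu)(C)$ is $(f,g)$-invariant. Its components are parametrized by the pairs of nonconstant polynomials $(f^\nu\circ x,\,g^\nu\circ y)$, so they project onto both axes. ∎

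## 5. Proof of the Theorem

Suppose that $f$ is intertwined with $\hat g\in\{g,\bar g\}$. By (E) there is a link between $f$ and $\hat g$. The Lemma gives $L_f=L_{\hat g}=L_g$.

Conversely, suppose that $L_f=L_g>\log d$. After conjugating $f$ and $g$ by dilations defined over $\overline{\mathbb Q}$, we may assume that both are monic. By (1), each has at least one escaping critical point. Choose $n$ so large that $f^n$ sends the escaping critical points of $f$ into $U_f$, and $g^n$ sends those of $g$ into $U_g$. List these images as $a_1,\dots,a_p$ and $b_1,\dots,b_q$, counting critical points with multiplicity. They are algebraic numbers. By (1) and (B),
$$
\prod_{i=1}^p\phi_f(a_i)\,\phi_{\bar f}(\bar a_i)
=e^{2d^n(L_f-\log d)}
=e^{2d^n(L_g-\log d)}
=\prod_{j=1}^q\phi_g(b_j)\,\phi_{\bar g}(\bar b_j). \tag{9}
$$
The Proposition gives a link between one of $f,\bar f$ and one of $g,\bar g$. Replacing this curve by its complex conjugate if necessary, we obtain a link between $f$ and some $\hat g\in\{g,\bar g\}$. By the Lemma, $f$ and $\hat g$ are intertwined. ∎

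**Remarks.**

1. Intertwining is also formulated in [JXZ] as the existence of $m\geq1$ and nonconstant polynomials $R,x,y$ with $f^m\circ x=x\circ R$ and $g^m\circ y=y\circ R$. Our proof covers this formulation directly. The proof of the Lemma constructs such polynomials from a link. Conversely, given such polynomials, $(x,y)(\mathbb C)$ is a link.

2. The same argument recovers the result of [JXZ] that $e^{L_f}$ is transcendental when $f\in\overline{\mathbb Q}[z]$ and $L_f>\log d$. Otherwise the left side of (9) would be an algebraic number $b=\phi_{z^d}(b)>1$. The Proposition and the Lemma would then give $L_f=L_{z^d}=\log d$.
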